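\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\DeclareMathOperator{\ex}{ex}
\newcommand{\exP}{\ex_{\mathcal P}}
\newcommand{\cF}{\mathcal F}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\e}{\mathrm e}

\begin{document}

\title{The maximum number of long cycles in planar graphs\\ forbidding a given cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generalized planar Tur\'an number $\exP(n,H,\cF)$ is the largest number of copies of $H$ that an $\cF$-free planar graph on $n$ vertices can contain.
In this paper, we determine $\exP(n,C_\ell,C_r)$ asymptotically, with its exact leading constant, for every $r\ge3$ and every sufficiently large $\ell$.
For example, $\exP(n,C_{2k+1},C_3)\sim(k+2)(n/(k+2))^k$ for large even $k$, and $\exP(n,C_{3k+\rho},C_4)\sim\binom{2k}{\rho}(n/2k)^k$ for large $k$ and $\rho\in\{0,1,2\}$.

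Wang, Gy\H{o}ri and He showed that forbidding all shorter odd cycles leaves about $(n/k)^k$ copies of $C_{2k+1}$.
We show that if only $C_3,C_5,\ldots,C_{2j-1}$ are forbidden, then this number is multiplied by $(2+o(1))k/(j\e^j)+O(\log^7k)$.
Thus a transition occurs at odd girth about $2\log k$.
All these results come from one structure theorem for weighted graphs.
\end{abstract}

\section{Introduction}

We write $C_\ell$ and $P_\ell$ for the cycle and the path on $\ell$ vertices.
A graph is $\cF$-free if none of its subgraphs is isomorphic to a member of $\cF$.
Let $\exP(n,H,\cF)$ be the largest number of copies of $H$ in an $\cF$-free planar graph on $n$ vertices, and put $f(n,H)=\exP(n,H,\emptyset)$.

Hakimi and Schmeichel~\cite{HS} proved in 1979 that $f(n,C_\ell)=\Theta(n^{\lfloor \ell/2\rfloor})$.
The leading constants were found only recently.
Cox and Martin~\cite{CM} reduced the even case to an optimization problem on weighted graphs.
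Lv, Gy\H{o}ri, He, Salia, Tompkins and Zhu~\cite{Lv} solved it and obtained $f(n,C_{2k})\sim(n/k)^k$ for $k\ge3$.
Heath, Martin and Wells~\cite{HMW} gave a reduction for odd cycles, and Liu and Wu~\cite{LW} completed the proof that $f(n,C_{2k+1})\sim 2k(n/k)^k$ for $k\ge 3$.

Less is known when a cycle is forbidden.
Gy\H{o}ri, Paulos, Salia, Tompkins and Zamora~\cite{GPSTZ} introduced this problem and proved that $\exP(n,C_\ell,C_4)=\Theta(n^{\lfloor \ell/3\rfloor})$ for $\ell\ge5$.
Forbidding any other short cycle does not affect the leading term for even cycles.
Indeed, the extremal construction for $C_{2k}$ has only cycles of lengths $4$ and $2k$, so~\cite{Lv} gives
\begin{equation}\label{eq:even}
\exP(n,C_{2k},C_r)\sim(n/k)^k\qquad\text{for $k\ge3$ and $r\notin\{4,2k\}$}.
\end{equation}
For $r=3$ the extremal graphs are described in~\cite{Even}.

For odd cycles, let $h_k(n)\sim(n/k)^k$ be the largest product of $k$ positive integers with sum $n-k-1$.
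Gy\H{o}ri and Karim~\cite{GK} proved that $\exP(n,C_5,C_3)=h_2(n)$.
Wang, Gy\H{o}ri and He~\cite{WGH} proved that $\exP(n,C_{2k+1},\{C_3,C_5,\ldots,C_{2k-1}\})=h_k(n)$ for $k\ge3$ and large $n$.
Their proof relies on the absence of all shorter odd cycles.

In this paper, we forbid a single cycle of any length.
Define
\[
\tau_k=\max\Big\{\sum_{i\in I_k}\ \prod_{j\in\mathbb Z_{k+2}\setminus\{i,i+1\}}x_j\ \Big|\ x_j\ge0,\ \sum_{j\in\mathbb Z_{k+2}}x_j=1\Big\},
\]
where $I_k=\mathbb Z_{k+2}$ for even $k$, and $I_k=\mathbb Z_{k+2}\setminus\{0\}$ for odd $k$.

\begin{theorem}\label{thm:main}
There is an absolute constant $k_0$ such that the following hold for every fixed $k\ge k_0$, as $n\to\infty$.
\begin{enumerate}[label=(\alph*)]
\item If $3\le r<k$ and $r\ne4$, then $\exP(n,C_{2k+1},C_r)=(c+o(1))n^k$, where
\[
c=\begin{cases}
\tau_k,& r=3;\\
(k+1)^{1-k},& r\in\{5,6\};\\
2\Big(1-\dfrac1{\lfloor (r-3)/2\rfloor}\Big)k^{1-k},& r\ge7.
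\end{cases}
\]
Moreover, $(k+1)(k+2)^{-k}\le\tau_k\le(k+2)^{1-k}$, and $\tau_k=(k+2)^{1-k}$ if $k$ is even.
\item For $\rho\in\{0,1,2\}$,
\[
\exP(n,C_{3k+\rho},C_4)=\left(\binom{2k}{\rho}+o(1)\right)\left(\frac n{2k}\right)^k.
\]
\end{enumerate}
\end{theorem}

Together with~\eqref{eq:even}, this gives the leading term of $\exP(n,C_\ell,C_r)$ for every $r$ and all $\ell\ge\max\{3k_0,2r+3\}$.

To describe the constructions, take vertices $u_i$, $i\in\mathbb Z_N$, and disjoint sets $B_i$, and join every vertex of $B_i$ to $u_i$ and $u_{i+1}$.
We call this plane graph an \textbf{$N$-necklace}.
Unless stated otherwise, the sets $B_i$ are as equal in size as possible.
\begin{enumerate}
\item For $r\ge7$, take a $k$-necklace and cover each $B_i$ by disjoint copies of $P_q$, where $q=\lfloor(r-3)/2\rfloor$, leaving fewer than $q$ vertices over.
\item For $r\in\{5,6\}$, take a $(k+1)$-necklace and add all edges $u_iu_{i+1}$.
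\item For $r=3$, take a $(k+2)$-necklace with $|B_i|=x_in+O(1)$, where $(x_i)$ attains $\tau_k$.
Add the chords $u_iu_{i+2}$, $i\in I_k$, alternately inside and outside.
\item For $r=4$, take $u_i$, $i\in\mathbb Z_k$, and join $u_i$ to $u_{i+1}$ by about $n/2k$ paths $u_ia_pb_pu_{i+1}$, with new inner vertices for each $i$.
Add the edges $a_pa_{p+1}$ for odd $p$ and $b_pb_{p+1}$ for even $p$.
\end{enumerate}
For every $k\ge5$, the third construction is triangle-free and $(k+1)(k+2)^{-k}>k^{-k}$.
So the formula $h_k(n)$, which is correct for pentagons in triangle-free planar graphs, fails for every odd length from $11$ on.
For long cycles it is too small by a factor of about $k/\e^2$.

Part (a) is a special case of a result on general families.
Let $D_{t,q}$ be the graph obtained from $t$ disjoint copies of $P_q$ by adding two non-adjacent vertices joined to everything else.
Thus $D_{t,1}=K_{2,t}$.
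If every $K_{2,t}$ is $\cF$-free, let $q(\cF)\in\{1,2,\ldots,\infty\}$ be the supremum of those $q$ for which $D_{t,q}$ is $\cF$-free for all $t$.

\begin{theorem}\label{thm:family}
Let $k\ge k_0$.
Let $\cF$ be a family of $2$-connected graphs, each on fewer than $k$ vertices, such that every $K_{2,t}$ is $\cF$-free.
Put $q=q(\cF)$.
\begin{enumerate}[label=(\roman*)]
\item If $q\ge2$, then $\exP(n,C_{2k+1},\cF)\sim2(1-1/q)k^{1-k}n^k$.
\item If $q=1$ and every $K_{1,1,t}$ is $\cF$-free, then $\exP(n,C_{2k+1},\cF)\sim(k+1)^{1-k}n^k$.
\item Otherwise, $\exP(n,C_{2k+1},\cF)\le(\tau_k+o(1))n^k$.
\end{enumerate}
\end{theorem}

In the non-planar case, Grzesik and Kielak~\cite{GrK} counted odd cycles in graphs with no shorter odd cycle, and raised the question of what happens under weaker odd girth conditions; see also~\cite{BJ}.
Our last result treats the planar version of this question.

\begin{theorem}\label{thm:girth}
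For $2\le j\le k$, $k\ge k_0$ and $n$ sufficiently large in terms of $k$,
\[
\exP(n,C_{2k+1},\{C_3,C_5,\ldots,C_{2j-1}\})=\left((2+o(1))\frac{k}{j\e^j}+O(\log^7k)\right)\left(\frac nk\right)^k,
\]
where $o(1)\to0$ as $k\to\infty$, and both error terms are uniform in $j$.
\end{theorem}

Hence the maximum exceeds the bound of~\cite{WGH} by a power of $k$ when $j\le(1-\epsilon)\log k$.
It is within a polylogarithmic factor of that bound as soon as $j\ge\log k$.

Section~\ref{sec:pre} contains notation, two tools and an outline.
In Section~\ref{sec:red}, we state Theorem~\ref{thm:weighted} on weighted graphs and derive Theorems~\ref{thm:main}--\ref{thm:girth} from it.
Theorem~\ref{thm:weighted} is proved in Section~\ref{sec:proof}.

\section{Preliminaries and Proof Outline}\label{sec:pre}

All graphs are finite and simple, and logarithms are natural.
The length of a path is its number of edges.
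A \textbf{weighted graph} is a graph $\Gamma$ with a function $w:E(\Gamma)\to[0,\infty)$.
For a set of edges or a subgraph $S$, put
\[
w(S)=\sum_{e\in S}w(e),\qquad \pi(S)=\prod_{e\in S}w(e).
\]
Let $d(v)$ be the total weight of the edges at $v$, and let $B(x)=x-1-\log x\ge0$.

Suppose that $w(\Gamma)=M$, and let $R=v_0v_1\ldots v_L$ be a path with $\pi(R)>0$.
For $0\le i<L$, the \textbf{forward weight} $f_i$ is the total weight of the edges from $v_i$ to vertices outside $\{v_0,\ldots,v_i\}$.
Let $\omega$ be the weight of the edges with no end in $\{v_0,\ldots,v_{L-1}\}$.
Then $\sum_if_i=M-\omega$.

The \textbf{greedy walk} starts at $v_0$ and repeatedly moves to an unvisited vertex, with probability proportional to the weight of the edge.
The probability that it begins with $R$ is
\begin{equation}\label{eq:greedy}
\frac{\pi(R)}{\prod_if_i}=\pi(R)\exp\Big(L-M+\omega+\sum_iB(f_i)\Big).
\end{equation}
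This way of counting goes back to work on induced cycles~\cite{PG,KNV}.

\begin{lemma}\label{lem:rooted}
Let $w(\Gamma)=M$, let $v$ be a vertex, and let $S_1,\ldots,S_p$ be sets of edges, where $p\ge0$.
Consider the paths $R$ of length $L$ that start at $v$ and contain distinct edges $e_1\in S_1,\ldots,e_p\in S_p$.
The sum of $\pi(R)$ over these paths is at most $\e^{M-L+p}\prod_iw(S_i)$.
\end{lemma}

\begin{proof}
For $p=0$, sum~\eqref{eq:greedy} over $R$.
In general, we may assume that every $w(S_i)$ is positive.
For each $i$ and each $e\in S_i$, add $w(e)/w(S_i)$ to the weight of $e$.
The total weight becomes $M+p$, and $\pi(R)$ is multiplied by at least $\prod_iw(S_i)^{-1}$ for each path considered.
Now apply the case $p=0$.
\end{proof}

We also use that planar graphs have strong $2$-colouring number at most $11$.

\begin{lemma}[\cite{col}]\label{lem:order}
The vertices of a planar graph can be linearly ordered so that, for each vertex $x$, at most $10$ vertices $y<x$ are joined to $x$ by an edge or by a path $xzy$ with $z>x$.
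\end{lemma}

The proof has four steps.
\begin{enumerate}
\item In Section~\ref{sec:red}, we bound the number of cycles by a polynomial in the edge weights of a bounded graph.
This follows the approach of~\cite{CM,HMW}, but the coefficients now record the effect of the forbidden graphs.
\item In Sections~\ref{sub:rigid} and~\ref{sub:heavy}, we maximize the polynomial over weights with sum $k$, and show that almost all weight lies on edges of weight close to $1$.
\item In Section~\ref{sub:close}, we close a typical term of the polynomial into a cycle, and deduce that one cycle carries all but $o(1)$ of the weight.
\item In Section~\ref{sub:finish}, we show that the remaining weight is zero.
\end{enumerate}

\section{Reduction to weighted graphs}\label{sec:red}

Let $\Gamma$ be any graph, and let $H$ be a planar graph on the same vertex set.
A \textbf{configuration} is a subgraph $T$ of $\Gamma$ with $k$ edges and no isolated vertex, of one of the following types $s(T)$.
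\begin{enumerate}[label=Type \arabic*:,start=0,leftmargin=5em]
\item a cycle;
\item a path;
\item two disjoint paths which, together with two edges of $H$, form a cycle.
\end{enumerate}
For each configuration of type $2$, we fix two such edges of $H$ and call them its \textbf{links}.
Suppose that each configuration has a coefficient $a(T)$ with
\begin{equation}\label{eq:coeff}
0\le a(T)\le3k^{1-s(T)}.
\end{equation}
Define
\[
\Phi=\max_{w(\Gamma)=k}\ \sum_Ta(T)\pi(T),\qquad A(Z)=\sum_{T\subseteq Z}a(T)\quad\text{for a cycle $Z$ of $\Gamma$}.
\]
If $\Gamma$ has no edges, put $\Phi=0$.

\begin{theorem}\label{thm:weighted}
Let $k$ be sufficiently large, suppose that $\Phi\ge\log^7k$, and let $w$ attain $\Phi$.
Then the edges of positive weight form a cycle $Z$ of length $k+g$, where $0\le g=O(\log k)$.
Moreover, every edge of $Z$ has weight $1-o(1)$, and
\[
\Phi\le(1+o(1))\e^{-g}A(Z).
\]
All error terms refer to $k\to\infty$ and are uniform in $\Gamma$, $H$ and $a$.
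\end{theorem}

The next lemma connects this to planar graphs.

\begin{lemma}\label{lem:reduction}
There is an absolute constant $C$ with the following property.
Fix $k\ge10$, and let $G$ be a planar graph on $n$ vertices.
Suppose that one of the following holds.
\begin{enumerate}[label=(\Alph*)]
\item $b=2$, $\rho=1$, and $G$ is $\cF$-free, where $\cF$ is fixed and $q=q(\cF)\ge1$.
\item $b=3$, $\rho\in\{0,1,2\}$, and $G$ is $C_4$-free.
\end{enumerate}
Put $\mu=n/((b-1)k)$.
Then there is a graph $\Gamma$ on a set $X\subseteq V(G)$ such that the ends of each edge of $\Gamma$ are joined in $G$ by at least $k$ paths of length $b$, the interiors of all these paths are disjoint from each other and from $X$, and $G$ has at most
\[
k^{\rho-1}\max\{\Phi,C\}\,\mu^k+o(n^k)
\]
copies of $C_{bk+\rho}$.
Here $H=G[X]$, and the coefficients are as follows.

In case (A), $a(T)=2(1-1/q)k$ for cycles, $a(T)=1$ for paths whose ends are adjacent in $G$, and $a(T)=0$ otherwise.
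In case (B), $a(T)$ equals $k^{1-\rho}\binom{2k}\rho$, $2+1/k$ and $2/k$ for types $0$, $1$ and $2$, respectively.
\end{lemma}

\begin{proof}
Fix a plane embedding of $G$, an order as in Lemma~\ref{lem:order}, and $\epsilon>0$.
Constants in $O_*(\cdot)$ may depend on $k$, $\epsilon$ and $\cF$.
Those in $O(\cdot)$ are absolute.

\medskip\noindent\textbf{Step 1: segments and hubs.}
A \textbf{step} is an edge or, in case (B) only, a path of length two whose middle vertex is larger than both ends.
In case (B), such a path is determined by its ends.
So each vertex is the larger end of at most $20$ steps.

Consider a cycle of length $bk+\rho$.
In case (B), regard each local maximum together with its two edges as one step.
Regard every other edge as a step.
Cut the cycle at the local minima of the cyclic sequence of ends of steps, and call the pieces \textbf{segments}.
Each segment has a \textbf{top}, from which it descends by steps in both directions.
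Each segment has length at least $b$.
Indeed, in case (B) the top is not a local maximum of the original cycle, so one of its two steps has length two.

Thus there are at most $k$ segments.
A segment is determined by its top up to $O_*(1)$ choices, so only $O_*(n^{k-1})$ cycles have fewer than $k$ segments.
In the other cycles, all segments have length at most $b+\rho\le5$.
From now on, a segment means a path that occurs as a segment of such a cycle.
Each vertex is the top of $O(1)$ segments, so there are $O(n)$ segments.

Let $X$ be the set of vertices lying on more than $\epsilon n$ segments, and call them \textbf{hubs}.
Then $|X|=O(1/\epsilon)$.
At most $C_k\epsilon n^k$ cycles have a segment with an end outside $X$, where $C_k$ depends only on $k$: choose that segment last.
We discard these cycles, and consider only segments with both ends in $X$.

\medskip\noindent\textbf{Step 2: bundles.}
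A \textbf{rung} is a path of length $b$ between two hubs with no hub in its interior.
All but $O_*(1)$ segments of length $b$ are rungs, and each vertex outside $X$ lies on $O_*(1)$ rungs.

We can delete $O_*(1)$ rungs so that the rest are internally disjoint.
In case (A), this holds because three hubs have at most two common neighbours.
In case (B), first delete the rungs with an inner vertex adjacent to two hubs.
If two remaining rungs meet internally, their interiors form a connected set adjacent to three different hubs.
Each vertex lies in $O_*(1)$ such sets.
No three disjoint such sets belong to the same three hubs, since $G$ has no $K_{3,3}$-minor.
Hence there are $O_*(1)$ such sets, and we delete the rungs involved.

The remaining rungs between $u$ and $v$ form the \textbf{bundle} $uv$.
Delete also the bundles with fewer than $k$ rungs.
Let the remaining bundles be the edges of $\Gamma$, and let $n_e$ be the number of rungs in the bundle $e$.
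Let $Y$ be the set of vertices that are not inner vertices of remaining rungs, and put $z=k|Y|/n$.
Then
\begin{equation}\label{eq:mass}
\sum_en_e=(k-z)\mu.
\end{equation}

A \textbf{crossing} of the bundle $e=uv$ is a $(u,v)$-path whose interior is non-empty and consists of inner vertices of rungs of $e$.
A crossing has length at least $b$, and there are $n_e$ crossings of length $b$.

In case (A), the inner vertices of the bundle induce a subgraph of a cycle, by planarity.
If $q<\infty$, they contain only $O_*(1)$ disjoint copies of $P_{q+1}$.
So they span at most $(1-1/q)n_e+O_*(1)$ edges, and there are at most $2(1-1/q)n_e+O_*(1)$ crossings of length $3$.

In case (B), write the rungs as $ua_pb_pv$.
As $G$ is $C_4$-free, there is no edge $a_pb_{p'}$ with $p\ne p'$, and the edges $a_pa_{p'}$ and $b_pb_{p'}$ form a matching.
Hence a crossing of length at most $5$ contains exactly one edge $a_pb_p$.
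There are at most $2n_e$ crossings of length $4$, and at most $n_e$ of length $5$.

\medskip\noindent\textbf{Step 3: irregular segments.}
Call a segment \textbf{regular} if it contains a crossing.
We claim that at most $O(|Y|)+O_*(1)$ segments are irregular.

The rungs of a bundle cut the plane into cyclically ordered regions.
Over all bundles, $O_*(1)$ of these regions contain a hub.
A region without a hub contains no rung of another bundle, so it is a face of the plane graph formed by all bundles.
Such regions are therefore pairwise disjoint, and all vertices inside them belong to $Y$.
So at most $|Y|+O_*(1)$ regions contain a vertex.

Call a rung clean if the four nearest regions on each side of it contain no vertex.
Suppose that the top of a segment is an inner vertex of a clean rung in the bundle $uv$.
Follow the segment in both directions until it meets a hub.
It has at most four inner vertices, so it stays in the bundle and reaches $u$ and $v$.
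Thus it is regular.
All but $O(|Y|)+O_*(1)$ vertices are inner vertices of clean rungs, and the claim follows.

The irregular segments of length $b$ lie in $O_*(n^{k-1})$ of our cycles.
Fix a longer irregular segment, so that $\rho\ge1$.
In a cycle containing it, at most $\rho-1$ of the other $k-1$ segments are longer than $b$.
Weight the complete graph on $X$ by letting each segment of length $b$ contribute $1/\mu$ to the pair of its ends, and each longer segment contribute $1/(k\mu)$.
By~\eqref{eq:mass}, the total weight is at most $k-z+O(1)$ for large $n$.
By Lemma~\ref{lem:rooted}, there are $O(k^{\rho-1}\e^{-z}\mu^{k-1})$ choices for the other segments.
Since $|Y|=O(z\mu)$, the number of cycles with an irregular segment is at most
\begin{equation}\label{eq:irregular}
Ck^{\rho-1}z\e^{-z}\mu^k+O_*(n^{k-1})
\end{equation}
for an absolute constant $C$.

\medskip\noindent\textbf{Step 4: the other cycles.}
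A cycle whose segments are all regular consists of crossings of $k$ different bundles and at most $\rho$ further edges.
These bundles form a configuration $T$.
Up to $O_*(n^{k-1})$, at most $k^{\rho-1}a(T)\prod_{e\in T}n_e$ cycles give $T$.

In case (A), this is immediate from Step 2.
In case (B), the factor for type $0$ is the coefficient of $x^\rho$ in $(1+2x+x^2)^k$, which is $\binom{2k}\rho$.
For type $1$, the factor is at most $1$ if $\rho=1$.
It is at most $2k+1$ if $\rho=2$, because the path is closed either by an edge, with one crossing of length $4$, or by the unique common neighbour of its ends.
Type $2$ needs $\rho=2$, and then there are at most two ways to join the paths.

By~\eqref{eq:mass} and homogeneity, these cycles number at most $k^{\rho-1}\Phi\e^{-z}\mu^k+O_*(n^{k-1})$.
Add~\eqref{eq:irregular} and use $(\Phi+Cz)\e^{-z}\le\max\{\Phi,C\}$.
Finally, let $\epsilon\to0$ sufficiently slowly as $n\to\infty$.
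\end{proof}

\begin{lemma}\label{lem:uniform}
Assume Theorem~\ref{thm:weighted}.
Let $g\in\{1,2\}$, let $k$ be large, and let $\Gamma=C_{k+g}$.
If $a(T)=1$ for paths and $a(T)=0$ otherwise, then $\Phi=k^k(k+g)^{1-k}$.
\end{lemma}

\begin{proof}
Put $N=k+g$.
Equal weights give the stated value, which is at least $k/\e^2$.
By Theorem~\ref{thm:weighted}, optimal weights have the form $(k/N)\e^{x_i}$ with $\max|x_i|=o(1)$.
From $\sum\e^{x_i}=N$ we get $\sum x_i\le-\frac13\sum x_i^2$.
By the AM--GM inequality, the logarithm of the ratio of $\Phi$ to the stated value is at most
\[
\sum x_i+\log\Big(\frac1N\sum\e^{-gx_i}\Big)\le\Big(1-\frac gN\Big)\sum x_i+\frac{g^2}N\sum x_i^2\le0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main}, \ref{thm:family} and~\ref{thm:girth} assuming Theorem~\ref{thm:weighted}]
We begin with the upper bounds.
Apply Lemma~\ref{lem:reduction}; its coefficients satisfy~\eqref{eq:coeff}.
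If $\Phi<\log^7k$, all the claimed upper bounds hold for large $k$.
Otherwise, let $Z$ and $g$ be given by Theorem~\ref{thm:weighted}, and put $N=k+g$.
If $g=0$, then $Z$ is the only configuration inside $Z$, and $\Phi\le a(Z)$.

\medskip\noindent\textbf{Case (B).}
If $g=0$, we obtain the bound in Theorem~\ref{thm:main}(b).
If $g\ge1$, then $Z$ contains $N$ configurations of type $1$ and at most $(g-1)N^2/2$ of type $2$.
So
\[
\Phi\le(1+o(1))(g+1)\e^{-g}k\le(2/\e+o(1))k<k^{1-\rho}\tbinom{2k}\rho.
\]

\medskip\noindent\textbf{Case (A).}
If $g=0$, then $\Phi\le2(1-1/q)k$; in particular, $q\ge2$.
Suppose that $g\ge1$, and write $Z=u_0u_1\ldots u_{N-1}$.
Then $A(Z)$ is the number of edges $u_iu_{i+g}$ in $G$.
Choose one path of length two for each edge of $Z$.
This gives a cycle of $G$, of which these edges are chords.
Each such chord creates a $C_{2g+1}$.
The short arcs of two such chords on the same side share no edge, since otherwise the chords cross.
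Hence $A(Z)\le2N/g$ and
\begin{equation}\label{eq:g}
\Phi\le(2+o(1))\frac k{g\e^g}.
\end{equation}
This is less than $k$, which proves the upper bound in Theorem~\ref{thm:family}(i).
In Theorem~\ref{thm:girth} we have $q=1$ and $g\ge j$, so~\eqref{eq:g} proves the upper bound there too.

By~\eqref{eq:g} if $g\ge2$, and by Lemma~\ref{lem:uniform} if $g=1$, we have $\Phi\le k^k(k+1)^{1-k}$.
This gives (ii).
In (iii), $g=1$ is impossible, because then $G$ contains $K_{1,1,k}$ and hence a member of $\cF$.
If $g\ge3$, then~\eqref{eq:g} gives $\Phi<k/\e^2\le k^k\tau_k$.
If $g=2$, then the chords $u_iu_{i+2}$ and $u_{i+1}u_{i+3}$ cannot be on the same side.
So at least one chord is missing when $k$ is odd, and $\Phi\le k^k\tau_k$ for both parities.
The assertions on $\tau_k$ follow by taking equal weights and from Lemma~\ref{lem:uniform}.

\medskip\noindent\textbf{Lower bounds.}
Use Construction 1 with $q=q(\cF)$, placing a single path on each $B_i$ if $q=\infty$.
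It has $(2(1-1/q)k+o(1))(n/k)^k$ copies of $C_{2k+1}$.
Construction 2 has $(k+1+o(1))(n/(k+1))^k$ copies.
In both, a $2$-connected subgraph on fewer than $k$ vertices misses some $u_i$, and so lies in one set $B_{i'}\cup\{u_{i'},u_{i'+1}\}$.
Thus they are $\cF$-free in cases (i) and (ii), respectively.
This proves Theorem~\ref{thm:family}.

For $t,q\ge2$, the cycle lengths of $D_{t,q}$ are $3,\ldots,2q+2$, and those of $K_{1,1,t}$ are $3$ and $4$.
This gives Theorem~\ref{thm:main}(a) for $r\ge5$.
In Construction 3, the chords form a path or two cycles of length $(k+2)/2$, and no chord joins $u_i$ to $u_{i+1}$.
So it is triangle-free.
The chord $u_iu_{i+2}$ lies in $\prod_{j\ne i,i+1}|B_j|$ copies of $C_{2k+1}$ with no other chord, which settles $r=3$.

In Construction 4, no two vertices have two common neighbours.
Between $u_i$ and $u_{i+1}$ there are $n/2k$, $2n/2k$ and $n/2k$ crossings of lengths $3$, $4$ and $5$, each up to a bounded error.
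This proves Theorem~\ref{thm:main}(b).

For Theorem~\ref{thm:girth}, we may assume that $j\le\log k$, as otherwise the error term dominates.
Take an $N$-necklace with $N=k+j$.
For $0\le i<\lfloor N/j\rfloor$, add the chord $u_{ij}u_{(i+1)j}$ inside and the chord $u_{ij+1}u_{(i+1)j+1}$ outside.
Each chord lies in $(1+o(1))(n/N)^k$ copies of $C_{2k+1}$ with no other chord, and $(k/N)^k\ge\e^{-j}$.

Suppose that this graph has an odd cycle of length less than $2j$.
A chord moves by $\pm j$ around the necklace, and any other edge by $\pm\frac12$.
The total displacement is a multiple of $N$ of absolute value less than $2j^2<N$, so it is zero.
The cycle has an odd number of chords, so their displacement is at least $j$ in absolute value.
Cancelling it takes at least $2j$ other edges, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:weighted}}\label{sec:proof}

In this section, all implied constants are absolute.

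\subsection{Efficient random paths leave little weight unused}\label{sub:rigid}

The following lemma is a stability version of Lemma~\ref{lem:rooted}.
Call an edge \textbf{light} if its weight is at most $1/10$.
For a path $R=v_0\ldots v_L$, let $m(R)$ be its number of light edges.
Let $U(R)$ be the weight of the edges not on $R$, and let $\eta(R)$ be the weight of those among them that meet $v_{L-1}$ or $v_L$.

\begin{lemma}\label{lem:rigid}
Let $\Gamma$ have weights in $[0,1]$ with sum $M$, and let $\Lambda$ be the total weight of its light edges.
Let $R=v_0\ldots v_L$ be a random path with $\pi(R)>0$.
Suppose that $v_0$ is fixed, and that either $L$ or $v_L$ is fixed.
Put
\[
\sigma=\E\log\frac{\P(R)}{\pi(R)\e^{L-M}},
\]
where $\P(R)$ is the probability of the observed path.
Then $\E\sum_iB(f_i)\le\sigma$, and
\[
\E U\le O(\sigma+\E\eta)+2\E m,\qquad \Lambda\le O(\sigma+\E\eta)+\tfrac12\E m.
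\]
\end{lemma}

\begin{proof}
Stop the greedy walk when it reaches the fixed length or the fixed end, as appropriate.
Call a move that makes it stop \emph{final}.
If $Q(R)$ is the probability that a stopped walk produces $R$, then $\E\log(\P(R)/Q(R))\ge0$ by Jensen's inequality.
So~\eqref{eq:greedy} gives
\begin{equation}\label{eq:slack}
\E\Big(\omega+\sum_iB(f_i)\Big)\le\sigma.
\end{equation}
Put $\theta=1/20$, and let $\nu$ be the number of indices $i<L$ with $|f_i-1|>\theta$.
Then $\E\nu=O(\sigma)$.

For $y\notin\{v_0,\ldots,v_i\}$, let $g_i(y)$ be the weight of the edges from $y$ to vertices outside $\{v_0,\ldots,v_i\}$.
This is the forward weight that $y$ would have if the walk moved there next.
Call the edge $v_iy$ \textbf{bad} if this move is not final and $|g_i(y)-1|>\theta$.
Let $\beta_i$ be the weight of the bad edges $v_iy$, and let $\beta=\sum_{i<L}\beta_i$.

Consider a second walk, in which the weights of the bad edges are halved at each move.
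At most $\nu$ edges of $R$ are bad, so this walk produces $R$ with probability at least
\[
\frac{2^{-\nu}\pi(R)}{\prod_i(f_i-\beta_i/2)}\ge2^{-\nu}\pi(R)\e^{L-M+\beta/2}.
\]
Hence $\E\beta/2\le\sigma+\E\nu\log2$, and altogether
\begin{equation}\label{eq:errors}
\E(\omega+\nu+\beta)=O(\sigma).
\end{equation}

Now fix $R$.
Apart from edges counted in $\omega+\eta+\beta$, every edge not on $R$ has the form $v_iy$, where $i\le L-2$, $y\notin\{v_0,\ldots,v_i,v_{L-1},v_L\}$ and $|g_i(y)-1|\le\theta$.
Call these the \emph{good edges into $y$}.
At time $i$, the quantity $g_i(y)$ drops by $w(v_iy)$.
Therefore the good edges into $y$ other than the earliest have total weight at most $2\theta$.
So the good edges into $y$ weigh at most $1+2\theta$, and the light ones among them weigh at most $4\theta$.

\textbf{Case 1:} $y$ is not on $R$.
If $v_iy$ is the last good edge into $y$, then $g_i(y)\ge1-\theta$.
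Every edge counted by $g_i(y)$ is counted in $\omega+\eta+\beta$.
Hence the good edges into all such $y$ weigh $O(\omega+\eta+\beta)$.

\textbf{Case 2:} $y=v_j$.
If $v_iv_j$ is good, then $i\le j-2$ and
\[
1+\theta\ge g_i(v_j)\ge f_j+w(v_{j-1}v_j).
\]
So either $j$ is counted by $\nu$, or the edge $v_{j-1}v_j$ is light.

It follows that $U\le O(\omega+\eta+\beta+\nu)+2m$.
The light edges on $R$ weigh at most $2\theta m$, so also $\Lambda\le O(\omega+\eta+\beta+\nu)+6\theta m$.
Take expectations and use~\eqref{eq:errors}.
\end{proof}

\subsection{Most of the weight is on heavy edges}\label{sub:heavy}

From now on, $K=\log k$, $\Phi\ge K^7$, and $w$ attains $\Phi$.
By homogeneity, weights of sum at most $k+x$ give the polynomial $\sum_Ta(T)\pi(T)$ a value of at most
\begin{equation}\label{eq:hom}
\Phi(1+x/k)^k\le\Phi\e^x.
\end{equation}
Choose a random configuration $T$ with $\P(T)=a(T)\pi(T)/\Phi$.
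As in~\cite{CM,Lv}, we use Lagrange multipliers.
The polynomial is multilinear and homogeneous of degree $k$, so
\begin{equation}\label{eq:lagrange}
\sum_{T\ni e}a(T)\pi(T-e)=\Phi\qquad\text{whenever }w(e)>0.
\end{equation}
Thus $\P(e\in T)=w(e)$ for every edge $e$.
In particular, $w(e)\le1$ and $d(v)\le2$.

\begin{lemma}\label{lem:rough}
We have $\sum_ew(e)(1-w(e))=O(K)$.
\end{lemma}

\begin{proof}
Turn each configuration $T$ into a directed path $R$.
For type $0$, delete an edge and mark it.
For type $1$, keep the path and mark its first and last edges.
For type $2$, add one link, and mark the first and last edges of both components.
Let $\xi$ record the type and the ordered list of directed marked edges.
It determines the start and the length of $R$, and the added link.
Together, $\xi$ and $R$ determine $T$.
If $\pi(\xi)$ is the product of the weights of the distinct marked edges, then $\sum_\xi\pi(\xi)=O(k^4)$.

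Given $\xi$, set the weights of the marked edges and of the added link to $1$, adding this link to $\Gamma$ if necessary.
The new total weight is at most $k+5$, and the new product of weights along $R$ is $\pi(T)/\pi(\xi)$.
Apply Lemma~\ref{lem:rigid} to the conditional distribution of $R$, and call its parameter $\sigma_\xi$.
Since $\P(T)\le3k\pi(T)$, Jensen's inequality gives
\[
\E\sigma_\xi\le O(K)+\E\log\frac{\pi(\xi)}{\P(\xi)}\le O(K)+\log\sum_\xi\pi(\xi)=O(K).
\]
Also $\eta=O(1)$.

Let $\Lambda$ be the weight of the light edges for the original weights.
It equals the expected number of light edges in $T$, so $\E m\le\Lambda$.
Only five weights were changed.
Averaging over $\xi$, we get $\Lambda\le O(K)+\Lambda/2$.
Hence $\Lambda=O(K)$ and $\E U=O(K)$.
Finally, $\sum_ew(e)(1-w(e))$ is the expected weight outside $T$, which is at most $\E U+1$.
\end{proof}

Call an edge \textbf{heavy} if its weight is at least $1-K^{-3}$, and let $W$ be the graph formed by the heavy edges.
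It has maximum degree at most two and $O(k)$ vertices.
By Lemma~\ref{lem:rough}, the other edges have total weight $O(K^4)$.
On average, $T$ misses $O(K)$ heavy edges and contains $O(K^4)$ other edges.
Considering one $T$ for which the sum of these two numbers is $O(K^4)$, we see that $W$ has $O(K^4)$ components and at least $k-O(K^4)$ edges.

\subsection{Close the gaps}\label{sub:close}

\begin{lemma}\label{lem:close}
With probability $1-o(1)$, the configuration $T$ can be extended by heavy edges to a cycle $Z(T)$ with $\pi(Z(T))\ge(1-o(1))\pi(T)$.
\end{lemma}

\begin{proof}
For type $0$, take $Z(T)=T$.
Orient the planar graph $H$ with out-degrees at most $5$.
For type $1$, choose one end as the \textbf{anchor}.
For type $2$, the anchors are the tails of the two links.
The edge of $T$ at an anchor is its \emph{anchor edge}.

Once the anchors are fixed, there are at most $25$ choices of links.
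After one link is added with weight $1$, a configuration of type $2$ becomes a path starting at the anchor of the other link.
So Lemma~\ref{lem:rooted} gives the following.
Among the configurations of type $s\in\{1,2\}$ with given anchors, those containing distinct edges from given sets $S_1,\ldots,S_p$, where $p\le2$, satisfy
\begin{equation}\label{eq:anchor}
\sum a(T)\pi(T)=O\Big(k^{1-s}\prod_iw(S_i)\Big).
\end{equation}

Put $D=\lceil K^2\rceil$, and measure all distances in $W$.
Let $S$ consist of the non-heavy edges, and of the heavy edges having an end within distance $D$ of a vertex of degree one in $W$.
Then $w(S)=O(K^6)$.
We exclude the following events in turn, and bound their contributions to $\Phi$ by~\eqref{eq:anchor}.
\begin{enumerate}
\item There are two anchors, and they have the same anchor edge.
Summing over this edge gives $O(k^{-1}w(\Gamma))=O(1)$.
\item An anchor edge belongs to $S$.
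Use the edges of $S$ at this anchor as $S_1$, and all edges at the second anchor, if there is one, as $S_2$.
Since $\sum_vd(v)=2k$, we get $O(w(S))=O(K^6)$.
From now on, the anchors are among the $O(k)$ vertices of $W$.
\item Some non-heavy edge of $T$ has an end within distance $D$ of an anchor.
Each edge is this close to $O(D)$ vertices, so we get $O(DK^4)=O(K^6)$.
\item One anchor is within distance $2D$ of the other anchor or of an out-neighbour of the other anchor.
There are $O(kD)$ such pairs, so we get $O(D)$.
\end{enumerate}
As $\Phi\ge K^7$, these events have total probability $o(1)$.
By Markov's inequality, we may also assume that $T$ misses fewer than $D$ heavy edges.

From an anchor $x$, walk along $W$ away from the anchor edge, until a vertex $y$ of $T$ is met.
All edges traversed are missing from $T$.
As event 2 does not occur, the walk does not get stuck, and it reaches $y\ne x$ in fewer than $D$ moves.
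As event 3 does not occur, all edges of $T$ at $y$ are heavy.
Hence there is only one, and $y$ is an end of a component of $T$.

For type $1$, this closes $T$ into a cycle.
For type $2$, the absence of event 4 shows that $y$ is the head of the link at $x$, and that the walks from the two anchors are disjoint.
Replacing the links by these walks gives a cycle.
In both cases, the product of the added weights is at least $(1-K^{-3})^{2D}=1-o(1)$.
\end{proof}

\begin{lemma}\label{lem:one}
There is a cycle $Z$ of length $k+g$, with $0\le g=O(K)$, such that every edge of $Z$ has weight $1-o(1)$ and the total weight outside $Z$ is $o(1)$.
\end{lemma}

\begin{proof}
Some component of $W$ is long, so we can fix a path with three heavy edges $e_1,e_2,e_3$, in this order.
Condition on the event that $T$ contains these edges and $Z(T)$ is defined.
This event has probability $1-o(1)$.

For any cycle $Z$, equal weights on its edges give
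\[
\Phi\ge A(Z)(k/|Z|)^k\ge A(Z)\e^{k-|Z|}.
\]
By Lemma~\ref{lem:close}, the conditional probability that $Z(T)=Z$ is therefore at most
\[
(1+o(1))\frac{A(Z)\pi(Z)}\Phi\le(1+o(1))\pi(Z)\e^{|Z|-k}.
\]
Let $R=Z(T)-e_3$, directed so that it ends with $e_1,e_2$.
Both its ends are fixed.
Apply Lemma~\ref{lem:rigid} in $\Gamma-e_3$, where $L=|Z(T)|-1$ and $M=k-1+o(1)$.
The last display gives $\sigma=o(1)$.
Since $e_1,e_2,e_3$ are heavy and $d(v)\le2$, we also have $\eta=o(1)$.

All light edges of $R$ belong to $T$, so $\E m\le(1+o(1))\Lambda$.
Lemma~\ref{lem:rigid} now gives $\Lambda=o(1)$, and then $\E(U+\sum_iB(f_i))=o(1)$.
Choose an outcome with $U+\sum_iB(f_i)=o(1)$, and let $Z$ be its cycle.
The weight outside $Z$ is $U=o(1)$.
Every edge $v_iv_{i+1}$ of $R$ has weight at least $f_i-U=1-o(1)$, and $e_3$ is heavy.
Finally, $0\le|Z|-k\le\sum_{e\in Z}(1-w(e))=O(K)$ by Lemma~\ref{lem:rough}.
\end{proof}

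\subsection{Complete the proof}\label{sub:finish}

Let $Z$ be as in Lemma~\ref{lem:one}, and let $x=o(1)$ be the weight outside $Z$.
Suppose that an edge $e\notin Z$ has positive weight.
We split the sum in~\eqref{eq:lagrange} into three parts.

\textbf{Case 1:} $T$ contains a second edge outside $Z$.
Give $e$ weight $1$, and multiply all other weights outside $Z$ by $1/x$.
The new weights have sum at most $k+2$.
By~\eqref{eq:hom}, these configurations contribute at most $x\e^2\Phi=o(\Phi)$.

In the remaining cases, $T-e\subseteq Z$.
The $g+1$ edges of $Z$ missing from $T$ form maximal arcs, which we call \emph{gaps}.
Every end of $e$ that lies on $Z$ is a vertex of a gap, since $T$ has maximum degree two.

\textbf{Case 2:} both ends of $e$ lie in the same gap.
Then $e$ is a chord, and $T$ lies in the cycle $Z'$ formed by $e$ and the longer arc of $Z$ between its ends.
Give $e$ weight $1$, and give weight $0$ to all edges outside $Z'$.
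The shorter arc has at least two edges, so the new weights have sum at most $k-1+o(1)$.
By~\eqref{eq:hom}, these configurations contribute at most $(1/\e+o(1))\Phi$.

\textbf{Case 3:} $p\in\{0,1,2\}$ ends of $e$ lie on $Z$, and they lie in different gaps.
Then $T$ has type $s\in\{1,2\}$.
The graph $T-e$ has at most $s-1+p$ components with an edge, so there are at most $s-1+p\le3$ gaps.
Each gap has at most $g+1$ possible lengths.
The $p$ gaps containing an end of $e$ have $O(K)$ possible positions, and the others have $O(k)$.
So there are $O(k^{s-1}K^5)$ such configurations of type $s$.
By~\eqref{eq:coeff}, they contribute $O(K^5)=o(\Phi)$.

The three parts add up to less than $\Phi$, contradicting~\eqref{eq:lagrange}.
Hence the edges of positive weight are exactly those of $Z$.

In particular, $Z(T)=Z$ whenever $Z(T)$ is defined.
Also $\pi(Z)\le\exp\big(\sum_{e\in Z}(w(e)-1)\big)=\e^{-g}$.
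By Lemma~\ref{lem:close},
\[
\Phi\le(1+o(1))A(Z)\pi(Z)\le(1+o(1))\e^{-g}A(Z).
\]
This proves Theorem~\ref{thm:weighted}.\hfill$\square$

\section{Conclusion}

The argument gives a common explanation for the different answers in Theorem~\ref{thm:main}.
\begin{itemize}
\item Up to lower-order terms, the forbidden graphs only set the length of the rungs and the coefficients of a polynomial (Lemma~\ref{lem:reduction}).
\item Whatever these coefficients are, a maximum that is not too small is attained on a single cycle (Theorem~\ref{thm:weighted}).
\item An odd cycle needs one extra edge.
If this edge cannot be placed inside a bundle, it has to be a chord.
Each bundle skipped by the chord costs a factor of $\e$, while the choice of the chord gains a factor of at most about $2k/g$, where $g$ is the number of skipped bundles.
\end{itemize}

Our results concern the leading term in $n$, and only cycles longer than a constant that we have not computed.
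We do not determine exact values or extremal graphs.
For the triangle-free problem, we do not know whether $(n/k)^k$ is the correct leading term when $k\in\{3,4\}$.

Theorem~\ref{thm:girth} also leaves a polylogarithmic gap above the transition.
Closing it would show that, asymptotically, the theorem of~\cite{WGH} needs only logarithmically many forbidden cycles.

\begin{problem}
Is $\exP(n,C_{2k+1},\{C_3,C_5,\ldots,C_{2j-1}\})\sim(n/k)^k$ whenever $k$ is large and $\log k\le j\le k$?
\end{problem}

\end{document}
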